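\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,enumitem,a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainlemma}[thm]{Main Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\Mon}{\mathfrak{C}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
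\def\ind{\mathop{\mathpalette\Ind{}}}

\begin{document}

\title{PC-exact saturation for simple theories in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaplan, Ramsey and Shelah proved that a simple unstable theory $T$ has PC-exact saturation at a singular cardinal $\kappa>|T|$ of cofinality at least $\kappa(T)$, provided that $2^{\kappa}=\kappa^{+}$ and $\square_{\kappa}$ hold. We give a shorter proof which needs neither hypothesis and puts no bound on the size of the expansion. The model is the union of a chain, and the condition maintained along the chain passes to limits by compactness. It follows that their characterization of supersimplicity among unstable theories holds in ZFC.
\end{abstract}

\maketitle

\section{Introduction}

When $\kappa$ is singular, a theory need not have a model that is $\kappa$-saturated without being $\kappa^{+}$-saturated. Dense linear orders have none, since the cofinalities of a cut are regular. A theory $T$ that does have such a model has \emph{exact saturation} at $\kappa$. It has \emph{PC-exact saturation} at $\kappa$ if the model can be found among the reducts of models of any prescribed $T_{1}\supseteq T$ of the same size.

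Kaplan, Shelah and Simon \cite{KSS} obtained exact saturation for simple theories at singular $\kappa$ of cofinality greater than $|T|$, assuming $2^{\kappa}=\kappa^{+}$ and $\square_{\kappa}$. Kaplan, Ramsey and Shelah simplified that argument and extended it to unshreddable theories in \cite{KRS21}, still under set-theoretic hypotheses. In \cite{KRS} they proved the PC version for simple unstable theories, which answered a question of Malliaris and Shelah about the random graph \cite[Question 9.31]{MS17}. That result, \cite[Theorem 4.1]{KRS}, is the subject of this paper.

The construction in \cite{KRS} goes through models of size $\kappa$, each filtered by smaller models. To realize a type, one enumerates the pieces of the filtration and takes diagonal intersections of clubs, so the pieces have to stay small. This is the source of both hypotheses. A square sequence makes the filtrations cohere at limit stages, and $2^{\kappa}=\kappa^{+}$ allows all types to be treated in $\kappa^{+}$ steps.

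We maintain a different condition, which says nothing about the size of the model. Start with $\kappa$ consecutive blocks of an indiscernible sequence, and mark a pair of elements in each block. Every generator of the model is assigned a thin set of blocks. We ask that, as the marked pairs move within their blocks, the model can be moved along with them so that each generator depends only on the pairs in its own set of blocks. This forces a type of size $\kappa$ to be omitted, and by compactness it survives unions of chains. Realizing one more type takes an induction on a finite set of blocks, together with Ramsey's theorem. The clubs, the square sequence and the bookkeeping are no longer needed.

Several ideas come from earlier work. Omitting a type given by the independence property, and making the domain of a type independent from each member of a chain of models, are from \cite{KSS}. The idea of composing automorphisms chosen by means of coheirs, amalgamating the resulting copies of a type by the independence theorem, and then applying Ramsey's theorem is from \cite[Main Lemma 4.3]{KRS}. Our arrays are a variant of Ehrenfeucht--Mostowski models \cite{EM} in which an element may depend on infinitely many indices. Realizing a type in an Ehrenfeucht--Mostowski model by first making its conjugates jointly consistent is the method of weak definitions of Malliaris and Shelah \cite{MS19,MS22}. What we add is the condition in Definition \ref{def:array} and the proof that it can be preserved. The proof of the main theorem quotes only the textbook facts in Section \ref{sec:prelim}.

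In Section \ref{sec:main} we prove the main result, Theorem \ref{thm:main}, and then note what it gives for supersimple theories and for local saturation. Section \ref{sec:final} contains a question.

\section{Preliminaries}\label{sec:prelim}

\subsection{PC classes and local saturation}

Let $T$ be a complete $L$-theory and let $T_{1}\supseteq T$ be a consistent theory in a language $L_{1}\supseteq L$. The class of $L$-reducts of models of $T_{1}$ is denoted by $PC(T_{1},T)$. A \emph{local type} is a $\Delta$-type, in finitely many variables, for a finite set $\Delta$ of formulas. A model is \emph{$\kappa$-locally saturated} if it realizes all local types over its subsets of size $<\kappa$.

\subsection{Forking}

We write $\ind$ for non-forking independence. As usual, $\kappa(T)$ is the least cardinal such that each complete type in finitely many variables does not fork over some subset of its domain of size $<\kappa(T)$. For the following see \cite{KP} and \cite[Chapter 7 and Section 8.2]{TZ}.

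\begin{fact}\label{fact:simple}
Suppose that $T$ is simple.
\begin{enumerate}
\item The relation $\ind$ is invariant, monotone and symmetric, and it satisfies finite character and extension. If $A\subseteq B\subseteq C$, then $D\ind_{A}C$ iff $D\ind_{A}B$ and $D\ind_{B}C$. If the type of $D$ over $AB$ is finitely satisfiable in $A$, then $D\ind_{A}B$.
\item (The independence theorem.) Let $B$ be a model contained in $D_{0}$ and $D_{1}$, with $D_{0}\ind_{B}D_{1}$. If $q_{0}\in S(D_{0})$ and $q_{1}\in S(D_{1})$ are non-forking extensions of the same type over $B$, then they have a common extension in $S(D_{0}D_{1})$ that does not fork over $B$.
\item If $T$ is unstable, then it has the independence property.
\end{enumerate}
\end{fact}

\subsection{Ramsey's theorem for products}

\begin{fact}\label{fact:ramsey}
Let $u$ be a finite set and $m<\omega$. Suppose we are given finitely many $2$-colorings, each defined on a set of the form $\prod_{\alpha\in u}[\Qq]^{n_{\alpha}}$, where the $n_{\alpha}<\omega$ may depend on the coloring. Then there are $m$-element sets $Q_{\alpha}\subseteq\Qq$ such that each coloring is constant on the corresponding set $\prod_{\alpha\in u}[Q_{\alpha}]^{n_{\alpha}}$.
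\end{fact}

This is immediate from the usual theorem. Order $u$, and view each coloring as a coloring of $[\omega]^{\sum n_{\alpha}}$ by cutting a set into consecutive pieces of sizes $n_{\alpha}$. Then let the $Q_{\alpha}$ be consecutive pieces of an infinite set homogeneous for all of them.

\section{PC-exact saturation at singular cardinals}\label{sec:main}

\subsection{Simple theories}

\begin{thm}\label{thm:main}
Let $T$ be a complete simple unstable $L$-theory, and let $\kappa>|T|$ be singular with $\mu=\cf(\kappa)\geq\kappa(T)$. Then every consistent $T_{1}\supseteq T$ has a model whose $L$-reduct is $\kappa$-saturated and not $\kappa^{+}$-locally saturated. In particular, $T$ has PC-exact saturation at $\kappa$.
\end{thm}

This is \cite[Theorem 4.1]{KRS} without the assumptions $\square_{\kappa}$, $2^{\kappa}=\kappa^{+}$ and $|T_{1}|\leq|T|$.

Enlarging $T_{1}$, assume that it is complete and has Skolem functions. Let $\Mon_{1}$ be a monster model of $T_{1}$, with $L$-reduct $\Mon$, and write $\Sk$ for the Skolem hull. \emph{Forking and the type spaces $S(A)$ always refer to $L$, while $\tp$, $\equiv$, indiscernibility and automorphisms refer to $L_{1}$.}

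Some $L$-formula $\varphi(x,y)$ has the independence property. So by Ramsey's theorem and compactness there is an indiscernible sequence $I=\langle a_{\alpha,t}\mid(\alpha,t)\in\kappa\times\Qq\rangle$, ordered lexicographically, such that
\[
\Sigma(x)=\{\varphi(x,a_{\alpha,0})\wedge\neg\varphi(x,a_{\alpha,1})\mid\alpha<\kappa\}
\]
is consistent. This is the type we will omit.

For finite $u\subseteq\kappa$, let $G_{u}$ be the group of sequences $g=\langle g_{\alpha}\mid\alpha<\kappa\rangle$ from $\Aut(\Qq,<)$ that are the identity outside $u$. Let $X_{u}$ be the set of functions $\eta:\kappa\to[\Qq]^{2}$ with value $\{0,1\}$ outside $u$. Put $G=\bigcup_{u}G_{u}$ and $X=\bigcup_{u}X_{u}$. The group $G$ acts transitively on $X$, coordinate by coordinate, and each $G_{\alpha}=G_{\{\alpha\}}$ is a normal subgroup. For $\eta\in X$ let
\[
\bar{a}_{\eta}=\langle a_{\alpha,\min\eta(\alpha)}\,a_{\alpha,\max\eta(\alpha)}\mid\alpha<\kappa\rangle.
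\]
Let $o\in X$ be the constant function, and write $\bar{a}=\bar{a}_{o}$. Thus $\bar{a}$ lists the parameters of $\Sigma$.

Fix a strictly increasing sequence $\langle\lambda_{j}\mid j<\mu\rangle$ of infinite regular cardinals with limit $\kappa$. Call $s\subseteq\kappa$ \emph{$j$-small} if $|s\cap\lambda_{k}|<\lambda_{k}$ whenever $j\leq k<\mu$. Call it \emph{thin} if, for some $i<\mu$, it is $(i+1)$-small and $\lambda_{i}\subseteq s$. A thin set may have size $\kappa$. Note that
\begin{equation}\label{eq:thin}
\text{if $s$ is thin and $\lambda_{j}\not\subseteq s$, then $s$ is $j$-small.}
\end{equation}

\begin{defn}\label{def:array}
Let $\bar{s}=\langle s_{\xi}\mid\xi<\delta\rangle$ be a sequence of thin sets. Let $\Gamma(\bar{x},\bar{y})$ be a set of $L_{1}$-formulas, where $\bar{x}=\langle x_{\xi}\mid\xi<\delta\rangle$ is a sequence of finite tuples of variables and $\bar{y}$ corresponds to $\bar{a}$. A \emph{$(\Gamma,\bar{s})$-array on $Y\subseteq X$} is a family of sequences $\bar{d}_{\eta}=\langle d_{\eta,\xi}\mid\xi<\delta\rangle$, for $\eta\in Y$, such that:
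\begin{enumerate}
\item $\Gamma(\bar{d}_{\eta},\bar{a}_{\eta})$ holds for all $\eta\in Y$;
\item $d_{\eta,\xi}=d_{\nu,\xi}$ whenever $\eta\rest s_{\xi}=\nu\rest s_{\xi}$.
\end{enumerate}
An array on $X$ is \emph{indiscernible} if $\langle\bar{d}_{\eta}\bar{a}_{\eta}\mid\eta\in X\rangle\equiv\langle\bar{d}_{g\eta}\bar{a}_{g\eta}\mid\eta\in X\rangle$ for all $g\in G$.

A pair $(\bar{d},\bar{s})$, where $\bar{d}=\langle d_{\xi}\mid\xi<\delta\rangle$, is \emph{good} if there is a $(\tp(\bar{d}\bar{a}),\bar{s})$-array on $X$.
\end{defn}

For example, the pair of empty sequences is good, since $I$ is indiscernible. The next lemma is the usual extraction of indiscernibles, in the form that we need.

\begin{lem}\label{lem:extract}
If there is a $(\Gamma,\bar{s})$-array on $X_{u}$ for every finite $u\subseteq\kappa$, then there is an indiscernible one on $X$.
\end{lem}

\begin{proof}
We have to satisfy a set of formulas over $I$ in variables $\langle\bar{x}_{\eta}\mid\eta\in X\rangle$. It consists of the formulas expressing (1) and (2), and all equivalences
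\[
\theta(\bar{x}_{\eta_{1}}\bar{a}_{\eta_{1}},\ldots,\bar{x}_{\eta_{n}}\bar{a}_{\eta_{n}})\leftrightarrow\theta(\bar{x}_{g\eta_{1}}\bar{a}_{g\eta_{1}},\ldots,\bar{x}_{g\eta_{n}}\bar{a}_{g\eta_{n}}).
\]
Fix a finite part of this set. Choose finite $u\subseteq\kappa$ and $Q\subseteq\Qq$ such that every $g$ occurring in it lies in $G_{u}$, and every member of $X$ occurring in it lies in $X_{u}$ and takes its values in $[Q]^{2}$. Let $\langle\bar{d}_{\eta}\mid\eta\in X_{u}\rangle$ be a $(\Gamma,\bar{s})$-array.

Consider one of the finitely many equivalences, and put $w_{\alpha}=\eta_{1}(\alpha)\cup\dots\cup\eta_{n}(\alpha)$. For $h\in G_{u}$, the truth value of $\theta(\bar{d}_{h\eta_{1}}\bar{a}_{h\eta_{1}},\ldots,\bar{d}_{h\eta_{n}}\bar{a}_{h\eta_{n}})$ depends only on $\langle h_{\alpha}[w_{\alpha}]\mid\alpha\in u\rangle$. So it defines a coloring of $\prod_{\alpha\in u}[\Qq]^{|w_{\alpha}|}$. Apply Fact \ref{fact:ramsey} to these colorings with $m=|Q|$, and choose $h\in G_{u}$ with $h_{\alpha}[Q]=Q_{\alpha}$ for $\alpha\in u$. For each equivalence, $w_{\alpha}$ and $g_{\alpha}[w_{\alpha}]$ are subsets of $Q$, so $h$ and $hg$ give the same truth value. As $I$ is indiscernible, some automorphism $\sigma$ sends $\bar{a}_{h\eta}$ to $\bar{a}_{\eta}$ for all $\eta$. The assignment $\bar{x}_{\eta}\mapsto\sigma(\bar{d}_{h\eta})$ satisfies our finite part.
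\end{proof}

\begin{rem}\label{rem:N}
Suppose that $(\bar{d},\bar{s})$ is good. By Lemma \ref{lem:extract} this is witnessed by an indiscernible array, and $\bar{d}_{o}\equiv_{\bar{a}}\bar{d}$. Goodness depends on $\bar{d}$ only through $\tp(\bar{d}/\bar{a})$, so after moving $\bar{d}$ by an automorphism over $\bar{a}$ we may assume that $\bar{d}=\bar{d}_{o}$. The group $G$ acts by automorphisms on
\[
N=\Sk(\bar{d}_{\eta}\bar{a}_{\eta}\mid\eta\in X),
\]
with $g\bar{d}_{\eta}=\bar{d}_{g\eta}$ and $ga_{\alpha,t}=a_{\alpha,g_{\alpha}(t)}$. For a finite tuple $b$ from $N$, let $\supp(b)$ be the set of $\alpha$ such that some element of $G_{\alpha}$ moves $b$. Then $\supp(a_{\alpha,t})\subseteq\{\alpha\}$ and $\supp(d_{\eta,\xi})\subseteq s_{\xi}$. Since each $G_{\alpha}$ is normal, $\supp(gb)=\supp(b)$ for $g\in G$. The support of a term is contained in the union of the supports of its arguments. Hence the sets
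\[
N_{j}=\{b\in N\mid\supp(b)\text{ is $j$-small}\}\qquad(j<\mu)
\]
form an increasing chain of $G$-invariant elementary submodels of $\Mon_{1}$. They contain $I$, and their union is $N$.
\end{rem}

\begin{lem}\label{lem:good}
\begin{enumerate}
\item The union of a chain of good pairs, ordered by end-extension, is good.
\item If $(\bar{d},\bar{s})$ is good, then $\Sk(\bar{d}\bar{a})$ omits $\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The conditions on an array are formulas over $I$, and each mentions only finitely many $\xi$. Apply compactness.

(2) Work in the setting of Remark \ref{rem:N}. A finite tuple $b$ from $\Sk(\bar{d}\bar{a})$ lies in some $N_{j}$, so it is fixed by some $G_{\alpha}$. An element of $G_{\alpha}$ takes $a_{\alpha,0}$ to $a_{\alpha,1}$, and therefore $\varphi(b,a_{\alpha,0})\leftrightarrow\varphi(b,a_{\alpha,1})$ holds.
\end{proof}

\begin{mainlemma}\label{lem:main}
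Let $(\bar{d},\bar{s})$ be good, and let $p(z)$ be an $L$-type in finitely many variables over a subset of $\Sk(\bar{d}\bar{a})$ of size $<\kappa$. Then there are $b\models p$ and a thin set $s$ such that $(\bar{d}^{\frown}b,\bar{s}^{\frown}s)$ is good.
\end{mainlemma}

\begin{proof}
Work in the setting of Remark \ref{rem:N}. Regard $N$ as an $L$-structure with a predicate for each $N_{j}$. As $|T|+\mu<\kappa$, it has an elementary substructure $C$ of size $<\kappa$ containing the domain of $p$. Each $C_{j}=C\cap N_{j}$ is an elementary submodel of $\Mon$, and an $L$-formula over $C$ with a solution in $N_{j}$ has one in $C_{j}$. By symmetry,
\begin{equation}\label{eq:C}
C\ind_{C_{j}}N_{j}\qquad\text{for all }j<\mu.
\end{equation}
Let $p_{*}\in S(C)$ extend $p$. Since $\mu$ is regular and $\kappa(T)\leq\mu$, there is $i<\mu$ such that $p_{*}$ does not fork over $C_{i}$ and $|C|\leq\lambda_{i}$. For $\alpha<\kappa$ let $\ell(\alpha)$ be the least $j\geq i$ with $\alpha<\lambda_{j}$, and put
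\[
s=\lambda_{i}\cup\{\alpha<\kappa\mid\alpha\in\supp(c)\text{ for some }c\in C_{\ell(\alpha)}\}.
\]
For $j>i$, the set $s\cap\lambda_{j}$ is contained in $\lambda_{i}\cup\bigcup_{c\in C_{j}}(\supp(c)\cap\lambda_{j})$, which has size $<\lambda_{j}$ because $\lambda_{j}$ is regular. So $s$ is thin.

We need copies of $p$, indexed by $X_{u}$, such that those whose indices agree on $s$ have a common realization. The conjugates of $p$ under $G$ may not do, as their domains need not be independent. So we will keep the action of $G_{\alpha}$ only on $N_{\ell(\alpha)}$, and extend it independently from there.

For $i\leq j<\mu$, call a type $q\in S(D)$ \emph{$j$-free} if for some $g\in G$,
\[
gC_{j}\subseteq D,\qquad D\ind_{gC_{j}}N_{j},\qquad\text{and $q$ does not fork over $gC_{i}$.}
\]
Thus $p_{*}$ is $j$-free for every $j\geq i$. A $j$-free type is also $k$-free for $i\leq k\leq j$. This follows by transitivity, since \eqref{eq:C} and $gN_{k}=N_{k}$ give $gC_{j}\ind_{gC_{k}}N_{k}$.

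\begin{claim}\label{claim}
Suppose that $u\subseteq\kappa$ is finite, $i\leq j<\mu$, and $j\leq\ell(\alpha)$ for all $\alpha\in u$. Then there are $\tau_{\eta}\in\Aut(\Mon_{1})$, for $\eta\in X_{u}$, such that:
\begin{enumerate}[label=(\alph*)]
\item each $\tau_{\eta}$ agrees on $N_{j}$ with some $g\in G$ satisfying $go=\eta$;
\item for each $\xi$, the tuple $\tau_{\eta}(d_{\xi})$ depends only on $\eta\rest s_{\xi}$;
\item for each $\eta$, the set $\bigcup\{\tau_{\nu}(p)\mid\nu\in X_{u},\ \nu\rest s=\eta\rest s\}$ is contained in a $j$-free type.
\end{enumerate}
\end{claim}

\begin{proof}
We use induction on $|u|$. If $u=\emptyset$, let $\tau_{o}$ be the identity and use $p_{*}$ for (c). Otherwise let $\alpha=\min u$ and $v=u\setminus\{\alpha\}$. The conclusion persists when $j$ is lowered, so we may assume that $j=\ell(\alpha)$. As $\ell$ is non-decreasing, the induction hypothesis applies to $v$ and $j$. It gives automorphisms $\tau'_{\eta}$, and $j$-free types $q_{\eta}$ witnessing (c), for $\eta\in X_{v}$. Let $E$ be the union of the domains of the $q_{\eta}$.

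Choose $h_{n}\in G_{\alpha}$, for $n<\omega$, so that $\langle h_{n}o\mid n<\omega\rangle$ lists $X_{\{\alpha\}}$ without repetition. Every element of $X_{u}$ is then uniquely of the form $h_{n}\eta$ with $\eta\in X_{v}$. For $\eta,\nu\in X_{v}$ and $r\subseteq\kappa$,
\begin{equation}\label{eq:agree}
(h_{n}\eta)\rest r=(h_{m}\nu)\rest r\quad\iff\quad\eta\rest r=\nu\rest r\ \text{ and }\ (n=m\text{ or }\alpha\notin r).
\end{equation}
By recursion on $n$, extend $h_{n}\rest N_{j}$ to $\sigma_{n}\in\Aut(\Mon_{1})$ so that
\begin{equation}\label{eq:free}
\sigma_{n}E\ind_{N_{j}}\bigcup_{m<n}\sigma_{m}E.
\end{equation}
To do so, take any extension $\sigma$. Follow it by an automorphism over $N_{j}$ that moves $\sigma E$ to a realization of a coheir of $\tp(\sigma E/N_{j})$ over $N_{j}\cup\bigcup_{m<n}\sigma_{m}E$. Now define
\[
\tau_{h_{n}\eta}=\sigma_{n}\circ\tau'_{\eta}.
\]
Since $N_{j}$ is $G$-invariant, (a) holds.

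If $\alpha\in s_{\xi}$, then (b) follows from \eqref{eq:agree} and the induction hypothesis. If $\alpha\notin s_{\xi}$, then $d_{\xi}$ lies in $N_{j}$ by \eqref{eq:thin}, because $\alpha<\lambda_{j}$. So $\tau'_{\eta}(d_{\xi})$ is a $G$-conjugate of $d_{\xi}$. It therefore lies in $N_{j}$ and is fixed by $G_{\alpha}$, and hence by every $\sigma_{n}$. Thus $\tau_{h_{n}\eta}(d_{\xi})=\tau'_{\eta}(d_{\xi})$, and (b) follows in this case too.

For (c), fix $\eta\in X_{v}$. Let $q=q_{\eta}\in S(D)$, and let $g$ witness that $q$ is $j$-free. If $\alpha\in s$, then by \eqref{eq:agree} the set in (c) for $h_{n}\eta$ is contained in $\sigma_{n}(q)$. This type is $j$-free, as witnessed by $h_{n}g$.

If $\alpha\notin s$, it suffices to find one $j$-free type containing every $\sigma_{n}(q)$. By the definition of $s$, the group $G_{\alpha}$ fixes $C_{j}$ pointwise. Hence $G_{\alpha}$, and with it every $\sigma_{n}$, fixes the model $B=gC_{j}\subseteq N_{j}$ pointwise. Write $D_{n}=\sigma_{n}D$ and $D_{<n}=B\cup\bigcup_{m<n}D_{m}$. From $D\ind_{B}N_{j}$ we get $D_{n}\ind_{B}N_{j}$, and then \eqref{eq:free} and transitivity give
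\[
D_{n}\ind_{B}N_{j}D_{<n}.
\]
Put $D'=\bigcup_{n}D_{n}$. As $D_{n}\ind_{D_{<n}}N_{j}$ for all $n$, transitivity and finite character give $D'\ind_{B}N_{j}$. Also $D_{n}\ind_{B}D_{<n}$, and each $\sigma_{n}(q)\in S(D_{n})$ is a non-forking extension of $q\rest B$. Successive applications of the independence theorem therefore yield $q'\in S(D')$ that contains every $\sigma_{n}(q)$ and does not fork over $B$. Since $q\rest B$ does not fork over $gC_{i}$, neither does $q'$. So $g$ witnesses that $q'$ is $j$-free.
\end{proof}

Write the parameters of $p$ as terms in $\bar{d}\bar{a}$, and let $\Gamma(\bar{x}z,\bar{y})$ consist of $\tp(\bar{d}\bar{a})$ together with $p$ written in this way. Given a finite $u$, apply Claim \ref{claim} with $j=i$. By (c), we can choose $b_{\eta}\models\tau_{\eta}(p)$ depending only on $\eta\rest s$. By (a), $\tau_{\eta}(\bar{a})=\bar{a}_{\eta}$. Together with (b), this shows that $\langle\tau_{\eta}(\bar{d})^{\frown}b_{\eta}\mid\eta\in X_{u}\rangle$ is a $(\Gamma,\bar{s}^{\frown}s)$-array.

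Lemma \ref{lem:extract} now gives an indiscernible $(\Gamma,\bar{s}^{\frown}s)$-array $\langle\bar{d}'_{\eta}b'_{\eta}\mid\eta\in X\rangle$. As $\bar{d}'_{o}\equiv_{\bar{a}}\bar{d}$, there is $b$ with $\bar{d}b\equiv_{\bar{a}}\bar{d}'_{o}b'_{o}$, and $b$ realizes $p$. Since $G$ is transitive on $X$, every $\bar{d}'_{\eta}b'_{\eta}\bar{a}_{\eta}$ has the same type as $\bar{d}b\bar{a}$. So $(\bar{d}^{\frown}b,\bar{s}^{\frown}s)$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We build a continuous chain of good pairs $(\bar{d}^{\gamma},\bar{s}^{\gamma})$, for $\gamma\leq\kappa^{+}$, starting from the empty pair. Write $M_{\gamma}=\Sk(\bar{d}^{\gamma}\bar{a})$. To pass from $\gamma$ to $\gamma+1$, well-order all $L$-types in finitely many variables over subsets of $M_{\gamma}$ of size $<\kappa$, and realize them one after another by Main Lemma \ref{lem:main}. At all limits take unions, using Lemma \ref{lem:good}(1).

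Let $M=M_{\kappa^{+}}\models T_{1}$. A subset of $M$ of size $<\kappa$ is contained in some $M_{\gamma}$ with $\gamma<\kappa^{+}$, so $M\rest L$ is $\kappa$-saturated. By Lemma \ref{lem:good}(2), $M$ omits $\Sigma$, and hence omits a $\varphi$-type over $\bar{a}$. So $M\rest L$ is not $\kappa^{+}$-locally saturated.
\end{proof}

\subsection{Supersimple theories and local saturation}

The set-theoretic hypotheses can now be removed from \cite[Corollary 4.9]{KRS} as well.

\begin{cor}
Let $T$ be complete and unstable, and let $\kappa>|T|$ have cofinality $\omega$. Then $T$ has PC-exact saturation at $\kappa$ if and only if it is supersimple.
\end{cor}

\begin{proof}
If $T$ is supersimple, then $\kappa(T)=\aleph_{0}$ and Theorem \ref{thm:main} applies. For the converse we quote \cite[Theorem 4.8]{KRS}. It says, in ZFC, that an unstable theory which is not supersimple fails to have PC-exact saturation at every singular $\kappa\geq|T|$ of cofinality $\omega$.
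\end{proof}

\begin{rem}
The assumption $\kappa(T)\leq\mu$ was used only to choose $p_{*}$ and $i$. Replace it by the assumption that every local type does not fork over some subset of its domain of size $<\mu$. Given a $\Delta$-type $p$ with $\Delta$ finite, extend it to a $\Delta$-type over $C$. This does not fork over some $C_{i}$, so it has a completion $p_{*}\in S(C)$ that does not fork over $C_{i}$. The rest of the proof is unchanged, and it gives a member of $PC(T_{1},T)$ that is $\kappa$-locally saturated and not $\kappa^{+}$-locally saturated. So the unstable case of \cite[Theorem 5.6]{KRS} also holds in ZFC.
\end{rem}

\section{A final question}\label{sec:final}

Simplicity was used only to obtain $\varphi$ and to prove Main Lemma \ref{lem:main}. Lemmas \ref{lem:extract} and \ref{lem:good} hold for any theory with the independence property. It is therefore natural to ask whether good pairs can also replace the set theory in \cite{KRS21}.

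\begin{question}
Is it provable in ZFC that an unshreddable theory with the independence property has exact saturation at all singular cardinals of sufficiently large cofinality?
\end{question}

\end{document}
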